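\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfl}{\Rightarrow}
\newcommand{\tfl}{\Rrightarrow}
\newcommand{\dr}{\partial}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\Ptime}{\textsc{fptime}}

\title{A short proof that polygraphic programs capture polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

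\begin{abstract}
Guillaume Bonfante and Yves Guiraud characterized the polynomial-time functions as those computed by polygraphic programs with a suitable interpretation. We give a short, self-contained proof of their theorem. Programs are run gate by gate on shared values, so that the rewriting steps spent on copying, swapping and erasing never have to be counted. Turing machines are clocked by Pascal's rule, without any arithmetic subprogram. The proof also shows that one hypothesis, conservativeness, can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Polygraphs and polynomial time}
Albert Burroni's polygraphs~\cite{Bur93} can be read as rewriting systems on circuits. In a polygraphic program, the gates are constructors, functions and \emph{structure} gates, which swap, copy or erase data. To analyze such a program, one sends currents through the circuit and lets each gate emit heat, following Yves Guiraud~\cite{Gui06}. Currents bound the size of values, and heat bounds the number of function calls. With these tools, Guillaume Bonfante and Yves Guiraud defined a class $\Pbf$ of programs and proved that it captures the class \Ptime{} of polynomial-time functions~\cite{BG09}; see also~\cite{BG07}.

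Most of their work concerns the structure gates, which emit no heat but take many rewriting steps to cross. They introduce a second, quadratic heat for these gates and prove that structure steps decrease it. They bound its increase under the other steps by means of a third interpretation, which records the largest current, and they finish with an amortized count. For the converse, they program addition, multiplication and length, and use them to evaluate the polynomial that clocks a Turing machine.

\subsection*{Two simplifications}
The theorem is about the functions computed, so one efficient way of finding the result is enough. We treat a circuit as a list of instructions and always execute the first one. The arguments of this instruction are values, which we hold by address, so that a structure gate is executed in one move. Every move consumes an instruction, and only function calls create new ones, at most $K$ each for a constant $K$. If the initial heat is $H$, there are thus at most $1+KH$ moves. This count replaces the quadratic heat, the estimates on the largest current, the amortization and the termination proofs.

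For the converse, we use loops that give their counter back. Nesting them according to Pascal's rule runs a machine for $\binom{n+k}{k}$ steps. The whole program has four rule schemes. The same polynomials serve for its currents and for its heats, and the loops are checked with one inequality. Its confluence is a one-step diamond property.

We prove the theorem for the class $\Pbf$ exactly as defined in~\cite{BG09}, and use no result of that paper. We do not reprove its bound on the length of \emph{every} reduction, which is a separate statement and is not needed here.

\subsection*{Earlier work}
The ingredients have precedents. Counting calls by heat and measuring values by currents come from~\cite{BG09}. Sharing was used to turn step counts into running times by Ugo Dal Lago and Simone Martini~\cite{DM12} and by Martin Avanzini and Georg Moser~\cite{AM10}. Martin Avanzini and Ugo Dal Lago studied call-by-value evaluation with values in a heap~\cite{AD15}. The closest later result is due to Patrick Baillot, Ugo Dal Lago, Cynthia Kop and Deivid Vale~\cite{BDKV25}, who characterize type-two polynomial time by cost--size interpretations of term rewriting, through a simulation by graph rewriting. No such simulation is needed below, because a polygraphic rule already spells out its own pointer operations. Binomial iteration with a rebuilt counter is due to Klaus Aehlig and Helmut Schwichtenberg~\cite{AS02}; Robert Atkey gives a recent account~\cite[Section~2.4]{Atk24}. Our contribution is to combine these ideas into a direct proof for polygraphs.

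\subsection*{General notations}
Tuples of numbers are compared componentwise, and maps pointwise. For a tuple $y$ and a number $h$, the tuple $y+h$ is obtained by adding $h$ to every component. The set of words over $\Sigma$ is $\Sigma^*$, and the empty word is $\nil$.

\section{Polygraphs as programs}

The definitions in Subsections~\ref{ss:programs} and~\ref{ss:semantics} and in Section~\ref{s:interpretations} are those of~\cite{BG09}, written without pictures.

\subsection{Polygraphic programs}\label{ss:programs}

The \emph{$1$-cells} are types of wires. A \emph{$1$-path} is a word of $1$-cells, with concatenation $\star_0$ and unit~$\ast$. A \emph{$2$-cell} $e:u\dfl v$ is a gate whose inputs and outputs are given by $1$-paths $u$ and $v$. The \emph{$2$-paths} are the circuits built from wires and gates by juxtaposition $\star_0$ and by connection $\star_1$, where $g\star_1g'$ has $g$ above $g'$. They are taken modulo associativity, units and the exchange relation
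\[
(g_1\star_0g_2)\star_1(g_1'\star_0g_2')=(g_1\star_1g_1')\star_0(g_2\star_1g_2').
\]
A \emph{slice} is a $2$-path $u\star_0e\star_0v$ with a single $2$-cell $e$. Equivalently, a $2$-path is a list of composable slices, up to exchanging the heights of two consecutive cells that lie side by side. We write $\norm{g}$ for the number of $2$-cells of $g$.

A \emph{$3$-cell} $\ell\tfl r$ is a rewriting rule between two $2$-paths with the same inputs and outputs, its \emph{source} and its \emph{target}. A reduction step replaces $\ell$ by $r$ in a $2$-path $g\star_1(u\star_0\ell\star_0v)\star_1g'$. Normal forms and confluence refer to this relation on all $2$-paths.

\begin{defi}
A \emph{polygraphic program} has finitely many cells. Its $2$-cells are of three kinds:
\begin{enumerate}[$\bullet$]
\item \emph{structure cells} $\tau_{\xi,\zeta}:\xi\star_0\zeta\dfl\zeta\star_0\xi$, $\ \delta_\xi:\xi\dfl\xi\star_0\xi$ and $\eps_\xi:\xi\dfl\ast$, for all $1$-cells $\xi$, $\zeta$;
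\item \emph{constructors}, which have exactly one output;
\item \emph{function cells}, which may have any inputs and outputs.
\end{enumerate}
Its \emph{structure $3$-cells} are, for each constructor $c:u\dfl\xi$ and each $1$-cell $\zeta$:
\begin{align*}
(c\star_0\zeta)\star_1\tau_{\xi,\zeta}&\tfl\tau_{u,\zeta}\star_1(\zeta\star_0c), &
c\star_1\delta_\xi&\tfl\delta_u\star_1(c\star_0c),\\
(\zeta\star_0c)\star_1\tau_{\zeta,\xi}&\tfl\tau_{\zeta,u}\star_1(c\star_0\zeta), &
c\star_1\eps_\xi&\tfl\eps_u.
\end{align*}
Here $\tau_{u,\zeta}$ and $\tau_{\zeta,u}$ cross the wire $\zeta$ with the wires of $u$, one after the other. The path $\delta_u$ applies $\delta$ to each wire of $u$ and uses crossings to arrange the copies as $u\star_0u$. The path $\eps_u$ applies $\eps$ to each wire of $u$. All of these are identities when $u=\ast$.

The remaining $3$-cells are the \emph{computation $3$-cells}. They have the form $p\star_1e\tfl r$, where $e$ is a function cell and $p$ is a $2$-path containing only constructors, possibly none.
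\end{defi}

\subsection{Semantics}\label{ss:semantics}

A $2$-path of constructors is a tuple of terms in which each input wire is a variable occurring once.

\begin{defi}
A \emph{value} of type $u$ is a $2$-path of constructors $\ast\dfl u$, that is, a tuple of closed terms. For a $2$-cell $e:u\dfl v$ and a value $t$ of type $u$, we set $\sem{e}(t)=t'$ if $t\star_1e$ has a unique normal form and this is the value $t'$. The program \emph{computes} the partial maps $\sem{e}$. It is \emph{complete} if $t\star_1e$ is reducible for every function cell $e$ and every value $t$ of its input type.
\end{defi}

Values are normal forms. Hence, in a confluent program, any one reduction from $t\star_1e$ to a value $t'$ proves that $\sem{e}(t)=t'$.

Words over $\Sigma$ are the values of a $1$-cell $\w$ with constructors $\nil:\ast\dfl\w$ and $a:\w\dfl\w$ for $a\in\Sigma$. General values are given to Turing machines in prefix notation.

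\begin{lem}\label{l:structure}
For closed terms $s$ and $s'$, the $2$-paths $(s\star_0s')\star_1\tau$, $\ s\star_1\delta$ and $s\star_1\eps$ reduce to $s'\star_0s$, $\ s\star_0s$ and $\ast$, respectively.
\end{lem}

\begin{proof}
We prove the three claims in turn, each by induction on $s=c(s_1,\dots,s_n)$. Apply the structure $3$-cell for $c$. For $\tau$, it remains to cross each $s_i$ with $s'$. For $\delta$, it remains to copy each $s_i$ and to perform crossings, which the first claim allows. For $\eps$, it remains to erase each $s_i$.
\end{proof}

\subsection{A confluence criterion}

\begin{defi}
A program is \emph{flat} if the following conditions hold:
\begin{enumerate}[$\bullet$]
\item each constructor has at most one input;
\item each computation $3$-cell has a source $(p_1\star_0\dots\star_0p_n)\star_1e$ in which every $p_j$ is a wire or a constructor;
\item two distinct computation $3$-cells with the same $e$ have distinct constructors in some position~$j$.
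\end{enumerate}
\end{defi}

\begin{lem}\label{l:confluence}
Flat programs are confluent.
\end{lem}

\begin{proof}
Having a single output, a constructor slides down that wire, by exchange, to the cell that consumes it. So a redex is just a non-constructor cell of the circuit, its \emph{root}, with constructors plugged into its inputs as a $3$-cell prescribes. It can be contracted in any slicing: delete these constructors, prolong their input wires to the root, and replace the root by the target of the $3$-cell. This substitution respects exchanges, so its result depends only on the redex.

Consider two distinct redexes. If their roots differ, they share no cell, since a constructor feeds only one cell. Each then survives the contraction of the other, and both orders of contraction perform the same substitution. If the root is the same, flatness leaves only the case $(c\star_0d)\star_1\tau$, with constructors $c:u\dfl\xi$ and $d:v\dfl\zeta$. Moving $c$ first gives
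\[
(u\star_0d)\star_1\tau_{u,\zeta}\star_1(\zeta\star_0c).
\]
This equals $\tau_{u,v}\star_1(d\star_0c)$ if $u=\ast$, and reduces to it in one step if $u$ is a $1$-cell. By symmetry, moving $d$ first leads to the same $2$-path in at most one more step.

Thus reduction in at most one step has the diamond property. Tiling with diamonds gives confluence.
\end{proof}

\section{Currents and heats}\label{s:interpretations}

\begin{defi}
A \emph{polygraphic interpretation} $(\phi,\dr)$ gives each $1$-cell $\xi$ a non-empty set $\phi(\xi)$ of positive integers, its \emph{currents}, and each $1$-path the product of the sets of its $1$-cells. It gives each $2$-cell $e:u\dfl v$ a monotone map $\phi(e):\phi(u)\to\phi(v)$ and a monotone map $\dr e:\phi(u)\to\Nb$, its \emph{heat}. These extend to monotone maps on all $2$-paths: wires transmit currents unchanged and emit no heat, and
\begin{align*}
\phi(g\star_0g')&=\phi(g)\times\phi(g'), & \dr(g\star_0g')(x,y)&=\dr g(x)+\dr g'(y),\\
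\phi(g\star_1g')&=\phi(g')\circ\phi(g), & \dr(g\star_1g')&=\dr g+\dr g'\circ\phi(g).
\end{align*}
We write $\dr_\phi g(x)$ for the largest current entering or leaving a $2$-cell of $g$ when the input currents are $x$, or $0$ if $g$ has no $2$-cell.
\end{defi}

When $g$ has no input, $\phi(g)$ is simply a tuple of numbers and $\dr g$ is a number.

\begin{defi}\label{d:P}
An interpretation is:
\begin{enumerate}[$\bullet$]
\item \emph{additive} if each constructor $c$ satisfies $\phi(c)(x_1,\dots,x_n)=x_1+\dots+x_n+\gamma_c$ for some integer $\gamma_c\geq1$;
\item \emph{cartesian} if $\phi(\tau)(x,y)=(y,x)$, $\phi(\delta)(x)=(x,x)$, and constructors and structure cells have zero heat;
\item \emph{polynomial} if $\dr e$ and $\dr_\phi e$ are bounded by polynomials, for each function cell $e$;
\item \emph{strictly compatible} with $\ell\tfl r$ if $\phi(\ell)\geq\phi(r)$ and $\dr\ell>\dr r$;
\item \emph{conservative} on $\ell\tfl r$ if $\dr_\phi\ell\geq\dr_\phi r$.
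\end{enumerate}
A program is in $\Pbf$ if it is confluent and complete and has an additive, cartesian, polynomial interpretation that is strictly compatible with, and conservative on, every computation $3$-cell.
\end{defi}

For an additive interpretation, the current of a closed term $s$ is the sum of the numbers $\gamma_c$ over its constructors. If $\gamma$ is the largest $\gamma_c$, then
\begin{equation}\label{e:size}
\norm{s}\leq\phi(s)\leq\gamma\norm{s}.
\end{equation}

\section{Time complexity}

\subsection{Running a program in polynomial time}

In this subsection, we fix a program and an interpretation that satisfy all the conditions defining $\Pbf$, except possibly conservativeness. We fix a slicing of the target of each computation $3$-cell, and let $K$ bound the lengths of these lists.

\begin{defi}
A \emph{state} $(t,g)$ consists of a value $t$ and a list of slices $g$ such that $t\star_1g$ is defined. Suppose that $g$ is not empty. Let $u\star_0e\star_0v$ be its first slice and $g'$ the rest, and write $t=t_1\star_0s\star_0t_2$, where $s$ is the part of $t$ that enters $e$. The state makes one of two \emph{moves}.
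\begin{enumerate}[(a)]
\item If $e$ is a constructor or a structure cell, the next state is $(t_1\star_0e(s)\star_0t_2,\ g')$. Here $e(s)$ is $s\star_1e$ for a constructor, and is $s$ swapped, copied or erased for $\tau$, $\delta$ or $\eps$.
\item If $e$ is a function cell, choose the first computation $3$-cell $p\star_1e\tfl r$ such that $s=s'\star_1p$ for some value $s'$. The next state is $\big(t_1\star_0s'\star_0t_2,\ (u\star_0r\star_0v)\star_1g'\big)$. This move is a \emph{call}.
\end{enumerate}
\end{defi}

The $3$-cell in (b) exists. Indeed, $s\star_1e$ is reducible by completeness, and $e$ is its only non-constructor cell. So the redex is $e$ together with a pattern $p$ of outermost constructors of~$s$.

\begin{lem}\label{l:move}
A move replaces $t\star_1g$ by one of its reducts and does not increase $\phi(t\star_1g)$. The heat $\dr(t\star_1g)$ strictly decreases in a call, and is unchanged in the other moves.
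\end{lem}

\begin{proof}
In case (a), $s\star_1e$ equals $e(s)$ or reduces to it by Lemma~\ref{l:structure}. Since the interpretation is cartesian, both have the same currents and zero heat.

In case (b), put $t'=t_1\star_0s'\star_0t_2$. The $2$-paths before and after the move are
\[
t'\star_1(u\star_0b\star_0v)\star_1g',\qquad\text{with $b=p\star_1e$ and $b=r$ respectively.}
\]
So the move is a reduction step. Let $(x,y,z)=(\phi(t_1),\phi(s'),\phi(t_2))$. The currents and the heat of the displayed $2$-path are
\[
\phi(g')\big(x,\phi(b)(y),z\big)\qquad\text{and}\qquad\dr b(y)+\dr g'\big(x,\phi(b)(y),z\big).
\]
By strict compatibility, the move decreases $\dr b(y)$ strictly and does not increase $\phi(b)(y)$. The claim follows because $\phi(g')$ and $\dr g'$ are monotone.
\end{proof}

\begin{prop}\label{p:sound}
For every $2$-cell $e$, the map $\sem{e}$ is total and computable in polynomial time.
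\end{prop}

\begin{proof}
Let $t$ be an argument and $n=\norm{t}$. By~\eqref{e:size} and the hypotheses on the interpretation, the number $H=\dr e(\phi(t))$ and the components of $\phi(e)(\phi(t))$ are bounded by a polynomial in~$n$.

Start from the state $(t,e)$, whose heat is $H$. By Lemma~\ref{l:move}, at most $H$ calls occur. Each move removes one slice, and each call adds at most $K$. So the list is empty after $N\leq1+KH$ moves. The final value $t'$ is a reduct of $t\star_1e$, hence $\sem{e}(t)=t'$ by confluence. Moreover $\phi(t')\leq\phi(e)(\phi(t))$ by Lemma~\ref{l:move}, so $\norm{t'}$ is polynomially bounded by~\eqref{e:size}.

To perform the moves on a Turing machine, keep a table whose entries are never modified. Each entry holds a constructor and the addresses of the earlier entries for its arguments. Initially the table has $n$ entries, describing $t$. Store the current value as a list of addresses, and each slice as a $2$-cell with its horizontal position. A constructor appends one entry to the table. A structure cell swaps, copies or deletes addresses. A call reads a bounded number of entries to find $p$ and the addresses of $s'$, since the patterns are fixed and repeat no variable, and then writes at most $K$ slices.

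The data therefore consist of $O(n+N)$ items of $O(\log(n+N))$ bits, and each move is a bounded number of look-ups and edits in them. At the end, a depth-first traversal prints $t'$ with $\norm{t'}$ look-ups. The total time is polynomial in $n$.
\end{proof}

\subsection{Clocking a machine by Pascal's rule}

\begin{defi}
A \emph{stack machine} has finite alphabets $\Sigma_1,\dots,\Sigma_d$. Its \emph{configurations} are the elements of $\Sigma_1^*\times\dots\times\Sigma_d^*$. The \emph{top} of a stack is its first letter, or $\nil$ if it is empty. For each tuple $p$ of tops and each $j$, the machine specifies a word $\theta_j(p)\in\Sigma_j^*$ of length at most~$2$. Its \emph{step map} $S$ reads the tuple $p$ of tops and, on each stack $j$, removes the first letter, if any, and prefixes $\theta_j(p)$.
\end{defi}

The next lemma is the classical representation of a tape by two stacks.

\begin{lem}\label{l:machine}
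Let $f:\Sigma^*\to\Sigma^*$ be in \Ptime. There are a stack machine with $\Sigma_1=\Sigma$ and integers $k,m\geq1$ such that, for each word $w$ of length $n$, the first stack contains $f(w)$ after $m\binom{n+k}{k}$ steps from $(w,\nil,\dots,\nil)$.
\end{lem}

\begin{proof}
Take a polynomial-time one-tape Turing machine for $f$ that starts with $w$, and halts with $f(w)$, to the right of its head. Stacks $2$ and $3$ hold the tape to the left and to the right of the head. Stack $4$ holds one letter that encodes the finite control and the scanned symbol; it is empty at the start.

First move the input, letter by letter, from stack $1$ to stack $2$ and then to stack $3$, where it arrives in its original order. Simulate each transition by popping one tape stack (reading a blank if it is empty) and pushing on the other. When the Turing machine halts, empty stack~$2$, move stack $3$ to stack $2$ and then to stack $1$, and change nothing from then on. All this takes at most $C(n+1)^k$ steps, for some integers $C,k\geq1$. Since $k!\binom{n+k}{k}\geq(n+1)^k$, we can take $m=C\,k!$.
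\end{proof}

\begin{defi}\label{d:clock}
Fix $f$, with a machine and integers $k$, $m$ as in Lemma~\ref{l:machine}. The program $\mathcal{C}$ has $1$-cells $\w_1,\dots,\w_d$, where $\w_j$ carries the constructors for words over $\Sigma_j$. Put $\w=\w_1$ and $\W=\w_1\star_0\dots\star_0\w_d$, so that the values of type $\W$ are the configurations. The function cells are
\[
L_0,\dots,L_k:\w\star_0\W\dfl\w\star_0\W\qquad\text{and}\qquad F:\w\dfl\w.
\]
The first wire of $L_i$ is its \emph{counter}. The computation $3$-cells are:
\begin{align}
(\w\star_0p)\star_1L_0&\;\tfl\;\w\star_0p',\tag{R1}\\
(\nil\star_0\W)\star_1L_i&\;\tfl\;(\nil\star_0\W)\star_1L_{i-1},\tag{R2}\\
(a\star_0\W)\star_1L_i&\;\tfl\;L_i\star_1(a\star_0\W)\star_1L_{i-1},\tag{R3}\\
F&\;\tfl\;(\delta\star_0\nil\star_0\dots\star_0\nil)\star_1L_k^m\star_1(\eps\star_0\w\star_0\eps\star_0\dots\star_0\eps).\tag{R4}
\end{align}
In (R1), $p=p_1\star_0\dots\star_0p_d$ ranges over the tuples of tops, read as constructors. The $j$-th component of $p'$ is the chain of constructors that prefixes $\theta_j(p)$ to its input wire if $p_j$ is a letter, and to $\nil$ if $p_j=\nil$. In (R2) and (R3), $1\leq i\leq k$ and $a\in\Sigma$. In (R4), $L_k^m$ is the $\star_1$-composite of $m$ copies of $L_k$.
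\end{defi}

So $L_0$ performs one step. The loop $L_i$ runs itself on the tail of the counter, restores the first letter, and then runs $L_{i-1}$.

\begin{prop}\label{p:computes}
The program $\mathcal{C}$ is confluent and complete, and $\sem{F}=f$.
\end{prop}

\begin{proof}
The program is flat, hence confluent by Lemma~\ref{l:confluence}. It is complete because its rules cover all possible tops.

Let $w$ be a word of length $n$ and $\sigma$ a configuration. We show, by induction on $n+i$, that
\[
(w\star_0\sigma)\star_1L_i\quad\text{reduces to}\quad w\star_0S^{\binom{n+i}{i}}(\sigma).
\]
For $i=0$, this is (R1). For $i\geq1$ and $n=0$, it follows from (R2). For $i,n\geq1$, it follows from (R3) and Pascal's rule $\binom{n-1+i}{i}+\binom{n+i-1}{i-1}=\binom{n+i}{i}$.

By (R4) and Lemma~\ref{l:structure}, $w\star_1F$ therefore reduces to the content of the first stack after $m\binom{n+k}{k}$ steps from $(w,\nil,\dots,\nil)$. This is $f(w)$.
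\end{proof}

\begin{prop}\label{p:inP}
The program $\mathcal{C}$ belongs to $\Pbf$.
\end{prop}

\begin{proof}
Allow all positive currents on each $1$-cell, take $\gamma_c=1$ for each constructor, and give constructors and structure cells their cartesian values. Put $h_i(x)=(x+1)^{i+1}$. With $x$ the current on the counter and $y$ the tuple of currents on the stacks, set
\[
\dr L_i(x,y)=h_i(x),\qquad\phi(L_i)(x,y)=\big(x,\ y+h_i(x)\big),\qquad\dr F(x)=\phi(F)(x)=x+m\,h_k(x).
\]
This interpretation is additive, cartesian and polynomial.

\emph{Strict compatibility.} In (R1), the heat drops from $h_0(x)$ to $0$. Each output current of $p'$ exceeds the corresponding one of $p$ by at most $2$, whereas $L_0$ adds $h_0(x)\geq2$.

In (R2) and (R3), both sides have the same output current on the counter, and each side raises every stack current by exactly its own heat. So it suffices to compare heats. For (R2), we have $h_i(1)>h_{i-1}(1)$. For (R3), since $i\geq1$, we have
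\[
h_i(x+1)=(x+1)(x+2)^i+(x+2)^i>(x+1)^{i+1}+(x+2)^i=h_i(x)+h_{i-1}(x+1).
\]

In (R4), the target has heat $m\,h_k(x)<\dr F(x)$ and output current $x+m\,h_k(x)=\phi(F)(x)$.

\emph{Conservativeness.} The target of each of (R1), (R2) and (R3) consists of $d+1$ columns that reach the bottom, and currents never decrease down a column. So every current in the target is at most its largest output current. By compatibility, this is at most the largest output current of the source, which leaves the function cell of the source. In the target of (R4), every current is at most $x+m\,h_k(x)$, the output current of $F$.
\end{proof}

\subsection{The characterization}

\begin{thm}[Bonfante and Guiraud]
A function is in \Ptime{} if and only if some program of $\Pbf$ computes it. More precisely:
\begin{enumerate}[(1)]
\item every map computed by a program of $\Pbf$ is total and computable in polynomial time;
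\item every polynomial-time map $\Sigma^*\to\Sigma^*$ is computed by a program of $\Pbf$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{p:sound}. Part (2) follows from Propositions~\ref{p:computes} and~\ref{p:inP}.
\end{proof}

\begin{rem}
Proposition~\ref{p:sound} does not assume conservativeness. The theorem therefore remains true when this condition is removed from Definition~\ref{d:P}.
\end{rem}

\section*{Future directions}

Confluence enters Proposition~\ref{p:sound} at one point only, to identify the value found with $\sem{e}(t)$. Without it, the evaluator still returns one normal form in polynomial time. It would be interesting to know which normal forms of a non-confluent program can be reached by varying the rule chosen at each call, and whether the characterization of non-deterministic polynomial time in~\cite{BG07} has an equally short proof.

\end{document}
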